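\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cc}{\mathfrak c}
\newcommand{\PP}{\mathbb P}
\newcommand{\lL}{\operatorname{lL}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\seq}[1]{{}^{#1}2}
\newcommand{\conc}{{}^\frown}

\title[The Cardinality of Linearly Lindelöf Spaces]
{The Cardinality of Regular and Hausdorff Linearly Lindelöf Spaces}
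\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that \(|X|\leq 2^{\lL(X)t(X)\psi(X)}\) for every regular space
\(X\), where \(\lL(X)\) is the linear Lindelöf degree. In particular,
the theorem of Arhangel'ski\u{\i} and Buzyakova that first-countable
linearly Lindelöf Tychonoff spaces have at most continuum many points
extends in ZFC to regular spaces. For Hausdorff spaces the statement is
independent of ZFC: consistently, \(\cc=\aleph_{\omega+1}\) and some
first-countable linearly Lindelöf Hausdorff space has cardinality
\(2^{\cc}\). No counterexample can be larger than \(2^{\cc}\), and none
exists when the continuum is smaller.
\end{abstract}

\maketitle

\section{Introduction}

A space is \emph{linearly Lindelöf} if every open cover that is
linearly ordered by inclusion has a countable subcover.
Arhangel'ski\u{\i} and Buzyakova~\cite{AB} showed that every
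first-countable linearly Lindelöf Tychonoff space \(X\) satisfies
\[
 |X|\leq\cc .
\]
For Lindelöf spaces, Arhangel'ski\u{\i}'s classical theorem gives this
bound from the Hausdorff axiom alone. Two problems arise: does the
Arhangel'ski\u{\i}--Buzyakova theorem hold for regular spaces, and does
it hold for Hausdorff spaces? To our knowledge, both have remained open
in ZFC.

Several partial results are known. Still for Tychonoff spaces, first
countability can be replaced by sequentiality together with
\(\psi(X)\leq\cc\)~\cite{ABproperties}. Juhász, Soukup, and
Szentmiklóssy~\cite{JSS} proved a Hausdorff version of this under a
different covering assumption, namely that free sequences have Lindelöf
closures. Medini and Zdomskyy~\cite[Section 5]{MZ} weakened
``Tychonoff'' to ``regular'' in two other theorems of
Arhangel'ski\u{\i} and Buzyakova, which assume CH and GCH. For
first-countable linearly Lindelöf Hausdorff spaces, a theorem of
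Buzyakova~\cite{Buzyakova} gives \(|X|\leq2^{\cc}\). Bella, Carlson,
and Spadaro~\cite{BCS} obtained \(|X|\leq\cc\) under either of the
assumptions \(2^{<\cc}=\cc\) and \(\cc<\aleph_\omega\), even with
countable Hausdorff pseudocharacter in place of first countability.

We solve both problems. The answer for regular spaces is positive, and
follows from the inequality
\[
 |X|\leq 2^{\lL(X)t(X)\psi(X)}
\]
(Corollary~\ref{cor:inequality}). The answer for Hausdorff spaces is
independent of ZFC. For any \(\theta>\aleph_\omega\) of uncountable
cofinality, we force over a model of GCH to obtain \(\cc=\theta\) and a
first-countable linearly Lindelöf Hausdorff space of cardinality
\(2^{\cc}\) (Theorem~\ref{thm:example}). Thus Buzyakova's bound can be
attained, and the set-theoretic assumptions in~\cite{BCS} cannot be
omitted.

The positive result rests on an intersection lemma for closed sets in
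an elementary submodel. The free sequence in its proof is built as
in~\cite{JSS}; the new point is the comparison of two closed sets by
means of regularity. The example is made from Kurepa-type trees on all
the cardinals \(\aleph_{n+1}\), labelled by Cohen reals. Its
nonisolated points disregard finitely many of the trees, a device that
goes back to Mi\v{s}\v{c}enko's linearly Lindelöf
space~\cite{Miscenko}. The trees are added by a variant of Stewart's
forcing, and their branches are controlled by Silver's splitting
argument; see~\cite[Chapter 27]{Jech} for both. The restriction that we
put on the conditions is akin to the regressiveness of König and
Yoshinobu~\cite{KY}.

\section{Preliminaries}

All spaces are \(T_1\). We follow~\cite{Juhasz} for cardinal functions,
whose values are always infinite, and~\cite{Jech} for forcing. The
\emph{tightness} \(t(X)\) is the least \(\kappa\) such that each point
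in the closure of a set \(A\) lies in the closure of some member of
\([A]^{\leq\kappa}\). The \emph{pseudocharacter} \(\psi(X)\) is the
least \(\kappa\) such that each singleton is an intersection of at most
\(\kappa\) open sets. The \emph{linear Lindelöf degree} \(\lL(X)\) is
the least \(\kappa\) such that each open cover linearly ordered by
inclusion has a subcover of size at most \(\kappa\).

A \emph{\(\kappa\)-model for \(X\)} is an elementary submodel \(M\) of
a sufficiently large \(H(\Theta)\) that has \(X\) and its topology as
elements and satisfies
\[
 |M|=2^\kappa,\qquad 2^\kappa+1\subseteq M,\qquad
 [M]^{\leq\kappa}\subseteq M .
\]
Such models exist for every infinite \(\kappa\). Every element of \(M\)
of size at most \(2^\kappa\) is a subset of \(M\).

Let \(\alpha\) be an ordinal. We write \(\seq{\alpha}\) for the set of
functions from \(\alpha\) to \(2\), and \(|s|\) for the length of a
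sequence \(s\). For a set \(S\) of sequences, \(T(S)\) is the set of
all initial segments of members of \(S\), including the members
themselves. If \(s\) and \(t\) have the same length, \(\Delta(s,t)\) is
the first ordinal at which they differ, and \(\Delta(s,s)=\infty\).
With \(\infty\) placed above all ordinals, we have
\begin{equation}\label{eq:ultra}
 \Delta(s,t)\neq\Delta(t,u)\quad\Longrightarrow\quad
 \Delta(s,u)=\min\{\Delta(s,t),\Delta(t,u)\}.
\end{equation}
Throughout, \(\kappa_n=\aleph_{n+1}\).

We need Easton's lemma~\cite[Lemma 15.19]{Jech}: if \(\PP\) is
\(\kappa^+\)-cc and every decreasing sequence of length at most
\(\kappa\) in \(\mathbb Q\) has a lower bound, then every
\(\kappa\)-sequence of ordinals in the extension by
\(\PP\times\mathbb Q\) belongs to the extension by \(\PP\).

A sequence \(\langle x_\xi:\xi<\nu\rangle\) in a space is \emph{free}
if, for each \(\zeta<\nu\), the sets \(\{x_\xi:\xi<\zeta\}\) and
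\(\{x_\xi:\xi\geq\zeta\}\) have disjoint closures. A \emph{cluster
point} of the sequence is a point each of whose neighborhoods contains
\(x_\xi\) for unboundedly many \(\xi\). The next facts are well known.

\begin{lemma}\label{lem:basic}
Let \(X\) be a space and \(\kappa\) an infinite cardinal.
\begin{enumerate}
\item[(a)] If \(\lL(X)\leq\kappa<\cf(\delta)\), then every decreasing
\(\delta\)-sequence of nonempty closed sets has nonempty intersection.
\item[(b)] If \(\lL(X)\leq\kappa\) and \(t(X)\leq\kappa\), then \(X\)
has no free sequence of length \(\kappa^+\).
\item[(c)] If every injective sequence in \(X\) of regular uncountable
length has a cluster point, then \(X\) is linearly Lindelöf.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise the complements form an increasing open cover with no
subcover of size at most \(\kappa\).

(b) Given a \(\kappa^+\)-sequence, (a) provides a point in the closures
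of all its tails. By tightness, that point is also in the closure of a
proper initial segment.

(c) A linearly ordered open cover with no countable subcover has a
strictly increasing cofinal subfamily \(\langle U_\xi:\xi<\nu\rangle\)
with \(\nu\) regular and uncountable. Points
\(x_\xi\in U_{\xi+1}\setminus U_\xi\) then form an injective sequence
with no cluster point.
\end{proof}

\section{An intersection lemma and the inequality for regular spaces}
\label{sec:regular}

Fix an infinite cardinal \(\kappa\) and a space \(X\) such that
\begin{equation}\label{eq:hyp}
 \lL(X)\,t(X)\leq\kappa,\qquad \psi(X)\leq2^\kappa,\qquad
 |\cl S|\leq2^\kappa\ \text{ for all }S\in[X]^{\leq\kappa}.
\end{equation}
Let \(M\) be a \(\kappa\)-model for \(X\), and put \(F=X\cap M\). If
\(S\in[F]^{\leq\kappa}\), then \(\cl S\in M\), and so
\(\cl S\subseteq F\). Since \(t(X)\leq\kappa\), the set \(F\) is
closed.

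For \(p\in X\), let \(\cF_p\) be the family of all closed sets
\(C\in M\) with \(p\in C\). The intersection of at most \(\kappa\)
members of \(\cF_p\) is again in \(\cF_p\). Call a closed set
\(G\subseteq F\) \emph{\(p\)-positive} if it meets every member of
\(\cF_p\). We do not require that \(G\in M\). By elementarity, \(F\)
itself is \(p\)-positive.

\begin{lemma}\label{lem:intersection}
If \(X\) is regular and \(p\in X\), then any \(\kappa\) many
\(p\)-positive sets have a common point.
\end{lemma}

\begin{proof}
We first show that every \(p\)-positive set \(G\) has a \(p\)-positive
subset that belongs to \(M\). It suffices to find
\(S\in[G]^{\leq\kappa}\) such that \(\cl S\) is \(p\)-positive. If
there is no such \(S\), then we can choose, by recursion on
\(\alpha<\kappa^+\), a set \(C_\alpha\in\cF_p\) and a point
\(x_\alpha\) with
\[
 C_\alpha\cap\cl{\{x_\beta:\beta<\alpha\}}=\varnothing,
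 \qquad
 x_\alpha\in G\cap\bigcap_{\beta\leq\alpha}C_\beta .
\]
The closed set \(C_\alpha\) contains \(x_\gamma\) for all
\(\gamma\geq\alpha\). Hence the sequence is free, contrary to
Lemma~\ref{lem:basic}(b).

Next we claim that if \(K,L\in M\) are \(p\)-positive, then
\begin{equation}\label{eq:compare}
 L\cap C\subseteq K\quad\text{for some }C\in\cF_p .
\end{equation}
By regularity and elementarity, \(M\) contains a function that assigns
to each \(a\in L\setminus K\) an open neighborhood \(V_a\) with
\(\cl{V_a}\cap K=\varnothing\). Since \(L\subseteq M\), each
\(\cl{V_a}\) belongs to \(M\). Since \(K\) is \(p\)-positive,
\(\cl{V_a}\notin\cF_p\), and so \(p\notin V_a\). Therefore
\(C=X\setminus\bigcup_{a\in L\setminus K}V_a\) belongs to \(\cF_p\),
and it satisfies~\eqref{eq:compare}.

Now let \(G_i\), \(i<\kappa\), be \(p\)-positive. Choose \(p\)-positive
sets \(K_i\in M\) with \(K_i\subseteq G_i\), and then sets
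\(C_i\in\cF_p\) with \(K_0\cap C_i\subseteq K_i\). The set
\(K_0\cap\bigcap_{i<\kappa}C_i\) is nonempty and is contained in every
\(G_i\).
\end{proof}

\begin{theorem}\label{thm:regular}
Every regular space \(X\) satisfying~\eqref{eq:hyp} has cardinality at
most \(2^\kappa\).
\end{theorem}

\begin{proof}
We show that \(X\subseteq M\). Suppose that \(p\in X\setminus M\). For
each \(x\in F\), the model \(M\) contains a family of at most
\(2^\kappa\) open sets with intersection \(\{x\}\). This family is a
subset of \(M\), and one of its members omits \(p\). Hence
\(F\cap\bigcap\cF_p=\varnothing\).

Let \(\rho\) be the least cardinality of a family
\(\{C_\xi:\xi<\rho\}\subseteq\cF_p\) whose intersection misses \(F\).
Then \(\kappa<\rho\leq2^\kappa\). The closed sets
\[
 G_\xi=F\cap\bigcap_{\eta<\xi}C_\eta,\qquad \xi<\rho,
\]
decrease and have empty intersection. By the minimality of \(\rho\),
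each of them is \(p\)-positive. Lemma~\ref{lem:basic}(a) now gives
\(\cf(\rho)\leq\kappa\). Applying Lemma~\ref{lem:intersection} to a
cofinal subsequence of the \(G_\xi\), we reach a contradiction.
\end{proof}

\begin{corollary}\label{cor:inequality}
If \(X\) is regular, then \(|X|\leq2^{\lL(X)t(X)\psi(X)}\).
\end{corollary}

\begin{proof}
Let \(\kappa=\lL(X)t(X)\psi(X)\) and \(S\in[X]^{\leq\kappa}\). For
\(x\in\cl S\), regularity gives open neighborhoods \(U_i\),
\(i<\kappa\), of \(x\) whose closures have intersection \(\{x\}\). Then
\(\{x\}=\bigcap_{i<\kappa}\cl{U_i\cap S}\), so \(x\) is determined by a
\(\kappa\)-sequence of subsets of \(S\). Thus \(|\cl S|\leq2^\kappa\),
and~\eqref{eq:hyp} holds.
\end{proof}

\begin{corollary}[The regular case]\label{cor:regular}
A regular sequential linearly Lindelöf space of pseudocharacter at most
\(\cc\) has cardinality at most \(\cc\). In particular, this applies to
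every regular first-countable linearly Lindelöf space.
\end{corollary}

\begin{proof}
In a sequential Hausdorff space, the tightness is countable and
countable sets have closures of size at most \(\cc\).
So~\eqref{eq:hyp} holds with \(\kappa=\omega\).
\end{proof}

\begin{remark}\label{rem:small}
The proof of Theorem~\ref{thm:regular} uses regularity only in its last
sentence. If \(X\) is first-countable, Hausdorff, and linearly
Lindelöf, and \(|X|>\cc\), then the rest of the proof yields an
uncountable cardinal \(\rho\leq\cc\) of countable cofinality. Hence
\(\cc>\aleph_\omega\). This is a special case of the result
from~\cite{BCS} quoted in the introduction.
\end{remark}

\section{A forcing lemma for trees with few bounded paths}

The example requires trees with many cofinal branches and few bounded
paths. For a regular uncountable cardinal \(\kappa\), a
\emph{\(\kappa\)-frame} is a pair \((B,Z)\) of disjoint subsets of
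\(\seq{\kappa}\) such that \(|Z|\leq\kappa\) and the following holds:
\begin{itemize}
\item[\((*)\)] if \(\delta<\kappa\) is a limit ordinal,
\(w\in\seq{\delta}\), and all proper initial segments of \(w\) belong
to \(T(B\cup Z)\), then \(w\in T(Z)\).
\end{itemize}
It follows from \((*)\) that every member of \(T(B\cup Z)\) of length
less than \(\kappa\) belongs to \(T(Z)\). So there are at most
\(\kappa\) such members.

\begin{lemma}\label{lem:frames}
Assume GCH, and let \(\mu\) be a cardinal with
\(\cf(\mu)>\aleph_{\omega+1}\). There is a \(\sigma\)-closed,
\(\aleph_{\omega+2}\)-cc, cofinality-preserving forcing \(\PP\) of size
\(\mu\) that adds, for every \(n<\omega\), a \(\kappa_n\)-frame
\((B_n,Z_n)\) with \(|B_n|=\mu\).
\end{lemma}

\begin{proof}
Call \(S\subseteq\seq{\alpha}\) \emph{sparse} if, for every countable
\(N\subseteq T(S)\), only countably many members of \(T(S)\) are unions
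of subsets of \(N\). A condition in \(\PP_n\) is an injection
\(p:A_p\to\seq{\alpha_p}\) with sparse range, where
\(0\in A_p\subseteq\mu\), \(|A_p|<\kappa_n\), and
\(\alpha_p<\kappa_n\). Write \(T_p=T(\ran p)\). We put \(q\leq p\) if
\[
 A_q\supseteq A_p,\qquad
 p(\gamma)\subseteq q(\gamma)\ \text{ for }\gamma\in A_p,\qquad
 T_q\cap\seq{\alpha_p}=\ran p .
\]
In that case \(T_q\) and \(T_p\) have the same members of length at
most \(\alpha_p\), and \(\alpha_q>\alpha_p\) unless \(q=p\). Let
\(\PP=\prod_{n<\omega}\PP_n\), with full support. Then
\(|\PP|=\mu^{\aleph_\omega}=\mu\).

Adding one bit to the members of a sparse set, in one or both ways,
gives a sparse set. Indeed, a sequence of successor length that is a
union of members of \(N\) is itself in \(N\). We use this without
comment.

\smallskip
\emph{Closure.} We show that a strictly decreasing sequence
\(\langle p_i:i<\eta\rangle\) in \(\PP_n\), with \(\eta<\kappa_n\) a
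limit ordinal, has a lower bound. Put \(\alpha=\sup_i\alpha_{p_i}\) and
\[
 p(\gamma)=\bigcup\{p_i(\gamma):\gamma\in A_{p_i}\}
 \qquad\text{for }\gamma\in\bigcup_{i<\eta}A_{p_i}.
\]
Then \(p\) is injective, and the members of \(T_p\) of length at most
\(\alpha_{p_i}\) are those of \(T_{p_i}\). It remains to check that
\(\ran p\) is sparse. Let \(N\subseteq T_p\) be countable, and consider
those \(w\in T_p\setminus N\) that are unions of subsets of \(N\).

If \(\cf(\eta)>\omega\), then a single \(T_{p_i}\) contains all members
of \(N\) of length less than \(\alpha\). It therefore contains every
such \(w\), and there are only countably many of them. If
\(\cf(\eta)=\omega\), fix a countable cofinal set \(J\subseteq\eta\).
Each \(w\) of length less than \(\alpha\) lies in \(T_{p_i}\) for some
\(i\in J\), and each \(T_{p_i}\) contains only countably many of them.
If \(w=p(\gamma)\), choose \(i\in J\) with \(\gamma\in A_{p_i}\) and
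\(u\in N\) with \(p_i(\gamma)\subseteq u\). Since \(p_i\) is injective,
the pair \((i,u)\) determines \(\gamma\). Hence \(p\) is a condition.

\smallskip
\emph{Preservation of cofinalities.} Suppose that \(p,q\in\PP_n\) have
the same range and agree on \(A_p\cap A_q\). Then they have the common
extension that sends \(\gamma\in A_p\) to \(p(\gamma)\conc0\) and
\(\gamma\in A_q\setminus A_p\) to \(q(\gamma)\conc1\). By GCH, there
are at most \(\kappa_n\) possible ranges in \(\PP_n\), and at most
\(\kappa_n\) possible restrictions to a fixed set of size less than
\(\kappa_n\). Since \(\kappa_n^{<\kappa_n}=\kappa_n\), the
\(\Delta\)-system lemma shows that \(\prod_{i\leq n}\PP_i\) is
\(\kappa_n^+\)-cc. Since
\(\aleph_{\omega+1}^{\aleph_\omega}=\aleph_{\omega+1}\), the same
argument shows that \(\PP\) is \(\aleph_{\omega+2}\)-cc.

Suppose that a regular cardinal \(\rho\) acquires cofinality
\(\nu<\rho\). The chain condition gives \(\rho\leq\aleph_{\omega+1}\),
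and \(\sigma\)-closure gives \(\nu>\omega\). So \(\nu=\kappa_n\) for
some \(n\). By Easton's lemma, the cofinal sequence is added by
\(\prod_{i\leq n}\PP_i\). This is impossible, since that forcing is
\(\kappa_n^+\)-cc.

\smallskip
\emph{The branches.} Fix \(n\). A condition \(p\in\PP_n\) can be
extended by appending \(1\) to all its values. If
\(\gamma\in\mu\setminus A_p\), it can also be extended by appending
\(0\) to all its values and sending \(\gamma\) to \(p(0)\conc1\).
Together with closure, this shows that the generic filter \(G_n\) on
\(\PP_n\) yields pairwise distinct sequences
\[
 b_\gamma=\bigcup\{p(\gamma):p\in G_n,\ \gamma\in A_p\}
 \in\seq{\kappa_n},\qquad \gamma<\mu,
\]
none of which is eventually zero. Put \(B_n=\{b_\gamma:\gamma<\mu\}\).
For \(p\in G_n\), the members of \(T(B_n)\) of length at most
\(\alpha_p\) are those of \(T_p\). In the extension by \(\PP\), let
\[
 W_n=\{w\in\seq{<\kappa_n}:
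       w\rest(\beta+1)\in T(B_n)\text{ for all }\beta<|w|\}.
\]

We claim that \(W_n\) is contained in the ground model \(V\). This is
clear for sequences whose length is not a limit ordinal. Suppose that
\(q\in\PP\) forces that \(\dot w\) is a member of \(W_n\setminus V\) of
limit length \(\delta\). We may assume that \(\alpha_{q(n)}\geq\delta\).
Then \(q\) forces all proper initial segments of \(\dot w\) into
\(T_{q(n)}\). Since \(\PP\) is \(\sigma\)-closed,
\(\cf(\delta)>\omega\).

No extension of \(q\) decides all proper initial segments of
\(\dot w\). We can therefore construct ordinals
\(\delta_0<\delta_1<\cdots<\delta\) and, for \(s\in\seq{<\omega}\),
conditions \(q_s\leq q\) and sequences \(u_s\) of length
\(\delta_{|s|}\), such that
\[
 q_s\Vdash u_s\subseteq\dot w,\qquad
 q_{s\conc0},\,q_{s\conc1}\leq q_s,\qquad
 u_{s\conc0}\neq u_{s\conc1}.
\]
For \(f\in\seq{\omega}\), a lower bound of
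\(\langle q_{f\rest i}:i<\omega\rangle\) forces that
\(\bigcup_i u_{f\rest i}\) is a proper initial segment of \(\dot w\).
So all these unions belong to \(T_{q(n)}\). They are pairwise distinct,
which contradicts the sparseness of \(\ran q(n)\). The claim follows,
and GCH in \(V\) gives \(|W_n|\leq\kappa_n\).

\smallskip
\emph{The frame.} Let \(Z_n\) consist of the members of \(W_n\), each
continued by zeros to length \(\kappa_n\). Then
\(|Z_n|\leq\kappa_n\) and \(Z_n\cap B_n=\varnothing\). Let \(w\) and
\(\delta\) be as in \((*)\). If \(w\in W_n\), then \(w\in T(Z_n)\).
Otherwise, let \(\beta<\delta\) be least with
\(w\rest(\beta+1)\notin T(B_n)\), so that \(w\rest\beta\in W_n\). For
\(\beta<\eta<\delta\), the sequence \(w\rest\eta\) is an initial
segment of the continuation by zeros of some \(v\in W_n\), and the
choice of \(\beta\) implies \(|v|\leq\beta\). Hence \(w\) is zero on
\([\beta,\delta)\), and again \(w\in T(Z_n)\).
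\end{proof}

\section{The Hausdorff example and its consequences}

Assume that, for each \(n<\omega\), we are given a \(\kappa_n\)-frame
\((B_n,Z_n)\) with \(|B_n|=\mu\). Using an enumeration of each \(B_n\),
fix a set \(Y\subseteq\prod_{n<\omega}B_n\) of size \(\mu\) whose
members pairwise differ at every coordinate. Put
\[
 H=\bigcup_{m<\omega}\ \prod_{m\leq n<\omega}Z_n,
 \qquad X=Y\cup H .
\]
The sets \(Y\) and \(H\) are disjoint, and
\(|H|\leq\aleph_\omega^{\aleph_0}\). Each \(x\in X\) is a function on a
final segment of \(\omega\), and we write \(m(x)=\min\dom x\).

The next lemma provides the future cluster points. A sequence of length
\(\kappa_n\) may converge to a member of \(B_n\) in the \(n\)th
coordinate, and this is why members of \(H\) are allowed to omit
finitely many coordinates.

\begin{lemma}\label{lem:limit}
Let \(\nu\) be an infinite regular cardinal and let \(m<\omega\). Let
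\(\langle x_\xi:\xi<\nu\rangle\) be an injective sequence, lying
entirely in \(Y\) or entirely in \(H\), with \(m(x_\xi)\leq m\) for all
\(\xi\). Then there is \(h\in H\) with \(m(h)\geq m\) such that, for
every \(k<\omega\) and every finite set \(\sigma\) of ordinals, \(\nu\)
many \(\xi\) satisfy
\begin{equation}\label{eq:avoid}
 \Delta(x_\xi(n),h(n))\notin\sigma
 \qquad\text{whenever }m(h)\leq n\leq k .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that \(\nu<\aleph_\omega\). Choose \(m'\geq m\) with
\(\kappa_{m'}>\nu\). Fix a uniform ultrafilter on \(\nu\), to which the
words ``almost all'' will refer. It is enough to define
\(h(n)\in Z_n\), for each \(n\geq m'\), so that for every ordinal
\(\alpha\) we have \(\Delta(x_\xi(n),h(n))\neq\alpha\) for almost all
\(\xi\).

If \(x_\xi(n)\) takes the same value for almost all \(\xi\), then the
sequence lies in \(H\), and we let \(h(n)\) be that value. Suppose that
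there is no such value. Since \(\nu<\kappa_n\), distinct values
\(x_\xi(n)\) differ below a fixed ordinal less than \(\kappa_n\). Hence
there is a least \(\delta<\kappa_n\) such that \(x_\xi(n)\rest\delta\)
does not take the same value for almost all \(\xi\). Clearly \(\delta\)
is a limit ordinal. The almost constant values of
\(x_\xi(n)\rest\beta\), for \(\beta<\delta\), are the proper initial
segments of some \(w\in\seq{\delta}\). By \((*)\), we can choose
\(h(n)\in Z_n\) extending \(w\). For each \(\alpha<\delta\), almost all
\(\xi\) satisfy
\[
 \alpha<\Delta(x_\xi(n),h(n))<\delta,
\]
as required.

Now suppose that \(\nu>\aleph_\omega\). Consider the finite sequences
\(u=\langle u_n:m\leq n\leq k\rangle\) in which
\(u_n\in T(B_n\cup Z_n)\) has length less than \(\kappa_n\). There are
at most \(\aleph_\omega\) of them. Put
\[
 \Xi(u)=\{\xi<\nu:u_n\subseteq x_\xi(n)\text{ for }m\leq n\leq k\}.
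\]
Since \(\nu\) is regular, there are distinct indices \(\xi_i\),
\(i<\omega\), that belong to no set \(\Xi(u)\) of size less than
\(\nu\). Let \(h\) be given by the first case for the sequence
\(\langle x_{\xi_i}:i<\omega\rangle\).

Given \(k\geq m\) and \(\sigma\), choose \(i\) such that \(\xi_i\)
satisfies~\eqref{eq:avoid}. For \(m\leq n\leq k\), take
\(\beta_n<\kappa_n\) with \(\sigma\cap\kappa_n\subseteq\beta_n\), and
let \(u_n=x_{\xi_i}(n)\rest\beta_n\). The set \(\Xi(u)\) contains
\(\xi_i\), so it has size \(\nu\). Whether
\(\Delta(x_\xi(n),h(n))\in\sigma\) depends only on
\(x_\xi(n)\rest\beta_n\). Hence every \(\xi\in\Xi(u)\)
satisfies~\eqref{eq:avoid}.
\end{proof}

\begin{lemma}\label{lem:space}
Let \(\theta\geq\aleph_\omega^{\aleph_0}\) be a cardinal. After adding
\(\theta\) Cohen reals, the ground-model set \(X\) carries a
first-countable, Hausdorff, linearly Lindelöf topology.
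\end{lemma}

\begin{proof}
Let \(I\) be the disjoint union of \(\theta\) and \(H\), so that
\(|I|=\theta\). We force with the finite partial functions from
\(\omega\times I\times\omega\) to \(2\). The generic function gives,
for each \(n\), an injection \(r_n:I\to\seq{\omega}\). A condition
\emph{mentions} the pair \((n,i)\) if its domain contains a triple
\((n,i,l)\).

For \(h\in H\), \(x\in X\) with \(m(x)\leq m(h)\), and \(n\geq m(h)\),
let \(\ell_n(x,h)\subseteq I\) be the set that contains
\begin{itemize}
\item the ordinal \(\Delta(x(n),h(n))\), if \(x(n)\neq h(n)\);
\item the point \(x\), if \(x\in H\);
\end{itemize}
and nothing else. These sets are defined in the ground model. For
\(k<\omega\), let \(U_k(h)\) be the set of all \(x\in X\) such that
\(m(x)\leq m(h)\) and
\[
 r_n(i)\rest k=r_n(h)\rest k
 \qquad\text{whenever }m(h)\leq n\leq k\text{ and }i\in\ell_n(x,h).
\]
Then \(h\in U_{k+1}(h)\subseteq U_k(h)\). Declare \(O\subseteq X\) open
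if, for each \(h\in O\cap H\), some \(U_k(h)\) is contained in \(O\).
This is a topology in which the points of \(Y\) are isolated.

\smallskip
\emph{First countability.} It suffices to show that each \(U_k(h)\) is
open. Let \(x\in U_k(h)\cap H\). Since the maps \(r_n\) are injective,
we can choose \(j\geq k\) such that
\[
 r_n\bigl(\Delta(x(n),h(n))\bigr)\rest j\neq r_n(x)\rest j
\]
for all \(n\) with \(m(h)\leq n\leq k\) and \(x(n)\neq h(n)\). Let
\(z\in U_j(x)\), so that \(m(z)\leq m(x)\leq m(h)\). Fix \(n\) with
\(m(h)\leq n\leq k\). By the choice of \(j\), the values
\(\Delta(z(n),x(n))\) and \(\Delta(x(n),h(n))\) are different unless
both are \(\infty\). Thus~\eqref{eq:ultra} gives
\[
 \ell_n(z,h)\subseteq\ell_n(z,x)\cup\ell_n(x,h).
\]
If \(i\in\ell_n(x,h)\), then \(r_n(i)\rest k=r_n(h)\rest k\). If
\(i\in\ell_n(z,x)\), then
\(r_n(i)\rest k=r_n(x)\rest k=r_n(h)\rest k\), because
\(x\in\ell_n(x,h)\). Hence \(U_j(x)\subseteq U_k(h)\).

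\smallskip
\emph{The Hausdorff property.} Let \(y\in Y\), \(h\in H\), and
\(n=m(h)\). Since \(B_n\cap Z_n=\varnothing\), the set \(\ell_n(y,h)\)
consists of an ordinal \(\alpha\). We have \(r_n(\alpha)\neq r_n(h)\),
so \(y\notin U_k(h)\) for large \(k\). As \(y\) is isolated, the two
points have disjoint neighborhoods.

Now let \(h,h'\in H\) be distinct. Put \(n=\max\{m(h),m(h')\}\) and
\(\beta=\Delta(h(n),h'(n))\). Choose \(k\geq n\) so large that
\(r_n(h)\), \(r_n(h')\), and, if \(\beta\neq\infty\), \(r_n(\beta)\)
have pairwise different restrictions to \(k\). Suppose that
\(x\in U_k(h)\cap U_k(h')\). Then \(\ell_n(x,h)\) and \(\ell_n(x,h')\)
are disjoint, and neither contains \(\beta\). Disjointness implies that
\(x\in Y\). So the two sets are \(\{\alpha\}\) and \(\{\alpha'\}\),
where \(\alpha=\Delta(x(n),h(n))\) and \(\alpha'=\Delta(x(n),h'(n))\)
are different ordinals. By~\eqref{eq:ultra},
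\(\beta=\min\{\alpha,\alpha'\}\), a contradiction.

\smallskip
\emph{Linear Lindelöfness.} We use Lemma~\ref{lem:basic}(c). Let
\(\nu\) be regular and uncountable, and suppose that a condition \(c\)
forces that \(\langle\dot x_\xi:\xi<\nu\rangle\) is an injective
sequence in \(X\). For each \(\xi\), choose \(c_\xi\leq c\) and
\(x_\xi\in X\) with \(c_\xi\Vdash\dot x_\xi=x_\xi\). By the
\(\Delta\)-system lemma and the regularity of \(\nu\), there are a set
\(E\subseteq\nu\) of size \(\nu\), a condition \(c^*\leq c\), and
\(m<\omega\) such that:
\begin{itemize}
\item the conditions \(c_\xi\), \(\xi\in E\), extend \(c^*\), and the
sets \(\dom c_\xi\setminus\dom c^*\) are pairwise disjoint;
\item the points \(x_\xi\), \(\xi\in E\), lie all in \(Y\) or all in
\(H\), and \(m(x_\xi)\leq m\);
\item if \(\xi\in E\) and \(c_\xi\) mentions \((n,i)\), then \(n<m\).
\end{itemize}
These conditions are pairwise compatible, so the points \(x_\xi\),
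\(\xi\in E\), are distinct. Let \(h\) be given by
Lemma~\ref{lem:limit} for these points and this \(m\). We show that
\(c^*\) forces \(h\) to be a cluster point of
\(\langle\dot x_\xi:\xi<\nu\rangle\).

Let \(d\leq c^*\), \(k<\omega\), and \(\zeta<\nu\). Extending \(d\), we
may assume that it decides \(r_n(h)\rest k\) for \(m(h)\leq n\leq k\).
Let \(J\) be the finite set of those \(i\in I\) for which \(d\)
mentions some pair \((n,i)\). There are \(\nu\) many \(\xi\in E\) that
satisfy~\eqref{eq:avoid} with \(\sigma=J\cap\theta\). For all but
finitely many of them, \(x_\xi\notin J\) and \(c_\xi\) is compatible
with \(d\). Fix such a \(\xi>\zeta\).

Suppose that \(m(h)\leq n\leq k\) and \(i\in\ell_n(x_\xi,h)\). Then
\(d\) does not mention \((n,i)\), because \(i\notin J\). Neither does
\(c_\xi\), because \(n\geq m\). We can therefore extend \(d\cup c_\xi\)
so as to force \(r_n(i)\rest k=r_n(h)\rest k\) for all these finitely
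many pairs. Since \(m(x_\xi)\leq m(h)\), the resulting condition forces
\(\dot x_\xi\in U_k(h)\). By density, \(c^*\) forces that \(h\) is a
cluster point.
\end{proof}

\begin{theorem}\label{thm:example}
Assume GCH. Let \(\theta\) and \(\mu\) be cardinals with
\(\theta>\aleph_\omega\), \(\cf(\theta)>\omega\), and
\(\cf(\mu)>\theta\). In some cofinality-preserving forcing extension,
\(\cc=\theta\), \(2^{\cc}=\mu\), and there is a first-countable
linearly Lindelöf Hausdorff space of cardinality \(2^{\cc}\).
\end{theorem}

\begin{proof}
First force with the poset \(\PP\) of Lemma~\ref{lem:frames}. It adds
no countable sequences of ordinals, so in the extension
\(\aleph_\omega^{\aleph_0}\leq\theta^{\aleph_0}=\theta\). Since
\(|\PP|=\mu\), antichains have size at most \(\theta\), and
\(\mu^\theta=\mu\) in the ground model, counting nice names gives
\(2^\theta\leq\mu\). The set \(B_0\) witnesses that
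\(2^{\aleph_1}\geq\mu\). Hence \(2^\theta=\mu\).

In this model, form the set \(X\) from the frames; it has cardinality
\(\mu\). Now add \(\theta\) Cohen reals. This preserves cofinalities
and the value of \(2^\theta\), and makes \(\cc=\theta\).
Lemma~\ref{lem:space} gives the required topology on \(X\).
\end{proof}

\begin{corollary}[The Hausdorff case]\label{cor:independence}
If ZFC is consistent, then it neither proves nor refutes that every
first-countable linearly Lindelöf Hausdorff space has cardinality at
most \(\cc\). The least value of the continuum that is consistent with
a counterexample is \(\aleph_{\omega+1}\).
\end{corollary}

\begin{proof}
By Remark~\ref{rem:small}, the statement holds when
\(\cc<\aleph_{\omega+1}\), for instance under CH. It fails in the model
of Theorem~\ref{thm:example} with \(\theta=\aleph_{\omega+1}\) and
\(\mu=\aleph_{\omega+2}\).
\end{proof}

\begin{remark}
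By Corollary~\ref{cor:regular}, the space of Theorem~\ref{thm:example}
is not regular. We do not know whether a counterexample can be Urysohn.
The space also does not decide the Hausdorff case of the analogous
problem for almost discretely Lindelöf spaces, discussed in~\cite{JSS}:
its discrete subspace \(Y\) has more than \(\cc\) points, and so lies
in no Lindelöf subspace.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB}
A.~V. Arhangel'ski\u{\i} and R.~Z. Buzyakova,
\newblock On linearly Lindelöf and strongly discretely Lindelöf spaces,
\newblock \emph{Proc. Amer. Math. Soc.} \textbf{127} (1999),
2449--2458.

\bibitem{ABproperties}
A.~V. Arhangel'ski\u{\i} and R.~Z. Buzyakova,
\newblock On some properties of linearly Lindelöf spaces,
\newblock \emph{Topology Proc.} \textbf{23} (1998), Summer, 1--11.

\bibitem{BCS}
A.~Bella, N.~Carlson, and S.~Spadaro,
\newblock Cardinal inequalities involving the Hausdorff
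pseudocharacter,
\newblock \emph{Rev. Real Acad. Cienc. Exactas Fis. Nat. Ser. A-Mat.}
\textbf{117} (2023), Article 129.

\bibitem{Buzyakova}
R.~Z. Buzyakova,
\newblock Cardinalities of some Lindelöf and \(\omega_1\)-Lindelöf
\(T_1/T_2\)-spaces,
\newblock \emph{Topology Appl.} \textbf{143} (2004), 209--216.

\bibitem{Jech}
T.~Jech,
\newblock \emph{Set Theory},
\newblock third millennium ed., Springer, Berlin, 2003.

\bibitem{Juhasz}
I.~Juhász,
\newblock \emph{Cardinal Functions in Topology---Ten Years Later},
\newblock Mathematical Centre Tracts, vol.~123, Amsterdam, 1980.

\bibitem{JSS}
I.~Juhász, L.~Soukup, and Z.~Szentmiklóssy,
\newblock First countable and almost discretely Lindelöf \(T_3\) spaces
have cardinality at most continuum,
\newblock arXiv:1612.06651.

\bibitem{KY}
B.~König and Y.~Yoshinobu,
\newblock Kurepa trees and Namba forcing,
\newblock \emph{J. Symbolic Logic} \textbf{77} (2012), 1281--1290.

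\bibitem{MZ}
A.~Medini and L.~Zdomskyy,
\newblock Productively Lindelöf spaces of countable tightness,
\newblock arXiv:1405.6107.

\bibitem{Miscenko}
A.~S. Mi\v{s}\v{c}enko,
\newblock Finally compact spaces,
\newblock \emph{Soviet Math. Dokl.} \textbf{3} (1962), 1199--1202.

\end{thebibliography}
\end{document}
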